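\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}{Proposition}
\renewcommand{\themainproposition}{\Alph{mainproposition}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{Orbits with Nonempty Syndetic Center over Expanding or Hyperbolic Systems: A Short Proof of Full Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
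Dong and Tian proved that, in transitive topologically expanding or hyperbolic systems, two types of orbits with nonempty syndetic center carry full topological entropy. This holds even among non-recurrent quasi-regular points whose $\omega$-limit set supports exactly $k$ ergodic measures. We give a short direct proof of their theorem. One explicit minimal subshift, defined by permuting words, is placed in a horseshoe alongside a fixed sparse $0$--$1$ sequence, and each assertion corresponds to a choice of that sequence. One more choice settles a recurrent case which they left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(X,d)$ is a compact metric space and $f:X\to X$ is continuous. In \cite{DT}, Dong and Tian sorted the orbits with nonempty syndetic center into sixteen cases, and showed that the first two have full entropy in expanding and hyperbolic systems. Our purpose is to prove this result, \cite[Theorem A]{DT}, by an elementary construction.

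\subsection{Statistical $\omega$-limit sets}

Let $\Z^+=\{0,1,2,\dots\}$. For $S\subseteq\Z^+$, the lower and upper densities $\underline d(S)$, $\overline d(S)$ are the lower and upper limits of $|S\cap[0,n)|/n$. The Banach densities $B_*(S)$, $B^*(S)$ are the lower and upper limits of $|S\cap I|/|I|$ over intervals $I\subseteq\Z^+$ with $|I|\to\infty$. Write $V_\eps(p)$ for the open $\eps$-ball at $p$, and $N(x,U)=\{n\ge1:f^nx\in U\}$.

\begin{Def}
For $\xi\in\{B_*,\underline d,\overline d,B^*\}$, let $\omega_\xi(x)$ be the set of $p\in X$ such that $\xi(N(x,V_\eps(p)))>0$ for all $\eps>0$. The set $\omega_{B_*}(x)$ is the \emph{syndetic center} of $x$.
\end{Def}

With $\omega_f(x)$ the usual $\omega$-limit set, we always have
\begin{equation}\label{eq-chain}
\omega_{B_*}(x)\subseteq\omega_{\underline d}(x)\subseteq\omega_{\overline d}(x)\subseteq\omega_{B^*}(x)\subseteq\omega_f(x).
\end{equation}
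The two cases in question are the following.
\begin{description}
\item[Case (1).] $\emptyset\ne\omega_{B_*}(x)=\omega_{\underline d}(x)=\omega_{\overline d}(x)=\omega_{B^*}(x)=\omega_f(x)$.
\item[Case (2).] $\emptyset\ne\omega_{B_*}(x)=\omega_{\underline d}(x)=\omega_{\overline d}(x)=\omega_{B^*}(x)\subsetneq\omega_f(x)$.
\end{description}
Let $C_i$ be the set of points in Case ($i$). Put $Rec(f)=\{x:x\in\omega_f(x)\}$ and $NRec(f)=X\setminus Rec(f)$. The quasi-regular set $QR(f)$ consists of the points at which the Birkhoff averages of all continuous functions converge. We write $M(f,\Lambda)$ and $M_{erg}(f,\Lambda)$ for the invariant and the ergodic probability measures carried by $\Lambda$, and set
\[
\mathbb E_k=\{x\in X:\#M_{erg}(f,\omega_f(x))=k\}.
\]

\begin{Def}
Let $X$ be infinite and let $f$ have the shadowing property. The system is \emph{topologically expanding} if $f$ is positively expansive, and \emph{topologically hyperbolic} if $f$ is an expansive homeomorphism.
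\end{Def}

\begin{maintheorem}[Dong--Tian]\label{thm-A}
Let $(X,f)$ be transitive, and either topologically expanding or topologically hyperbolic. Then $\htop(f)>0$, and for every $k\ge1$:
\begin{description}
\item[(I)] $\htop(f,\,C_i\cap NRec(f)\cap\mathbb E_k\cap QR(f))=\htop(f)$ for $i=1,2$;
\item[(II)] $\htop(f,\,C_1\cap Rec(f)\cap\mathbb E_k\cap QR(f))=\htop(f)$.
\end{description}
\end{maintheorem}

The remark after \cite[Theorem A]{DT} leaves open whether $C_2\cap Rec(f)$ has full entropy. Our proof answers this with one further paragraph.

\begin{maintheorem}\label{thm-B}
Under the same assumptions, for every $k\ge1$,
\[
\htop(f,\,C_2\cap Rec(f)\cap\mathbb E_k\cap QR(f))=\htop(f).
\]
\end{maintheorem}

\begin{Rem}
A point $x\in C_2\cap Rec(f)$ lies outside $\omega_{B^*}(x)$, so it is recurrent but not Banach recurrent. Jiang and Tian \cite{JT} constructed such points and left their entropy as an open problem.
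\end{Rem}

\subsection{Earlier work and the method}

The proof in \cite{DT} builds minimal sets from nested sequences of mixing subshifts of finite type, with a new entropy approximation at every stage. It uses three substantial results of the companion paper: approximation of simplices of measures by horseshoes, realization of chain transitive sets as $\omega$-limit sets, and an entropy formula for saturated sets with prescribed $\omega$-limit set. The expanded version \cite{DHLT} of that paper treats many more cases, again through saturated sets. Minimal sets of large entropy under shadowing were also constructed by Li and Oprocha \cite{LO}, and strictly ergodic ones, by nested horseshoes, in \cite{HLTYZ}.

We replace these tools by one horseshoe and three observations.
\begin{enumerate}
\item A fixed recursion on words gives a minimal subshift with exactly $k$ ergodic measures, at an entropy cost independent of the size of the alphabet. In a horseshoe for $f^N$ this cost is divided by $N$.
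\item If that subshift factors onto a cycle of length $N$, then passing from $f^N$ to $f$ does not change the number of ergodic measures.
\item A second coordinate in $\{0,1\}$ costs only $(\log2)/N$. A fixed sparse sequence in this coordinate decides the case and the recurrence, and forgetting it gives the entropy bound.
\end{enumerate}

\begin{Rem}
The recursion is a $k$-colored form of Grillenberger's permutation construction of strictly ergodic subshifts \cite{Gr}; Drewlo \cite{Dr} gives a Toeplitz version of the latter. Separating measures by a dominant symbol is a familiar device, used for instance in \cite{CK}. Much more general realization theorems for minimal subshifts are known \cite{DS,CD}, and we do not use them. The horseshoe is standard (compare \cite{DOT}). The second observation adapts the classical idea that eigenvalues obstruct roots of a transformation \cite{Ha}. The proof of Theorem~\ref{thm-B} uses Poincar\'e recurrence along difference sets, as in \cite{Fu}.
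\end{Rem}

\begin{Rem}
Our argument bypasses the minimal-entropy-dense property and the multifractal theorems of \cite{DT}. Those results, and the non-expansive variant given there, are not reproved here.
\end{Rem}

\subsection{Organization of the paper}

Section~\ref{sec-pre} lists the classical facts we quote and proves two general lemmas. Section~\ref{sec-min} states the symbolic proposition and explains the passage from $f^N$ to $f$. The theorems are proved in Section~\ref{sec-proof}, and the symbolic proposition in Section~\ref{sec-app}.

\section{Preliminaries}\label{sec-pre}

Put $\T=\Z^+$ in the expanding case and $\T=\Z$ in the hyperbolic case. In both cases there is $c>0$ such that any two distinct points satisfy $d(f^ix,f^iy)>c$ for some $i\in\T$. Transitivity means that for all nonempty open $U,V$ there is $t\ge0$ with $f^tU\cap V\ne\emptyset$. All shift spaces are indexed by $\T$, and $\sigma$ is the left shift. A nonempty closed invariant set is \emph{minimal} if all its forward orbits are dense in it. Each such orbit then visits each nonempty relatively open subset with bounded gaps.

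\subsection{Topological entropy and metric entropy}

Let $B_n(x,\eps)=\{y:d(f^ix,f^iy)<\eps\text{ for }0\le i<n\}$. For $Z\subseteq X$, let $h(Z,\eps)$ be the infimum of the numbers $t\geq 0$ such that
\[
\lim_{n\to\infty}\ \inf\Big\{\sum_ie^{-tn_i}:Z\subseteq\bigcup_iB_{n_i}(x_i,\eps),\ n_i\ge n\Big\}=0 .
\]
The \emph{Bowen entropy} of $Z$ is $\htop(f,Z)=\lim_{\eps\to0}h(Z,\eps)$. It is monotone in $Z$. By uniform continuity, it does not increase under a factor map defined on a closed invariant set containing $Z$.

Besides the ergodic theorem and the ergodic decomposition, we quote only the following facts. They hold for every continuous map of a compact metric space.
\begin{description}
\item[(F1)] \cite{Wa} If $s_n(\gamma)$ is the largest size of an $(n,\gamma)$-separated set, then
\[
\htop(f)=\lim_{\gamma\to0}\limsup_{n\to\infty}\frac1n\log s_n(\gamma)=\sup_{\mu\in M_{erg}(f,X)}h_\mu(f).
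\]
\item[(F2)] \cite{Bo} We have $\htop(f,X)=\htop(f)$ and $\htop(f^N,Z)=N\htop(f,Z)$ for $N\geq1$. If $\mu$ is invariant and $\mu(Z)=1$, then $\htop(f,Z)\ge h_\mu(f)$.
\item[(F3)] \cite[Theorem I]{ES} $Rec(f^N)=Rec(f)$ for every $N\ge1$.
\end{description}

\subsection{Pseudo-orbit tracing}

A sequence $(x_i)$ is a \emph{$\delta$-pseudo-orbit} if $d(fx_i,x_{i+1})<\delta$ for all $i$. The \emph{shadowing property} says that for each $\eps>0$ there is $\delta>0$ such that each $\delta$-pseudo-orbit $(x_i)_{i\ge0}$ is $\eps$-traced by some point $y$, meaning $d(f^iy,x_i)\le\eps$ for all $i$. For a homeomorphism, two-sided pseudo-orbits are then traced too: if $y_r$ traces $(x_{i-r})_{i\ge0}$, take a limit point of $f^ry_r$.

\begin{Lem}\label{lem-horseshoe}
Let $(X,f)$ be as in Theorem~\ref{thm-A}. Then $\htop(f)>0$. If $0<\beta<\htop(f)$, there are arbitrarily large $N$, integers $M\ge e^{\beta N}$ and continuous injections $\pi:\{1,\dots,M\}^\T\to X$ with $\pi\circ\sigma=f^N\circ\pi$.
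\end{Lem}

\begin{proof}
Fix $0<\gamma\le c$ and take $\delta$ from shadowing with $\eps=\gamma/3$. Call $x_0,\dots,x_{l-1}$ a \emph{chain of length $l$ from $x_0$ to $y$} if $x_0,\dots,x_{l-1},y$ is a $\delta$-pseudo-orbit. Cover $X$ by finitely many nonempty open sets of diameter less than $\delta/2$. For each ordered pair $U,V$ of them, fix $z\in U$ and $t\geq0$ with $f^tz\in V$. If $fx\in U$ and $y\in V$, then $x,z,\dots,f^{t-1}z$ is a chain from $x$ to $y$. So there is $L$ such that any two points are joined by a chain of length at most $L$.

Fix $p\in X$. For each $x$ in an $(n,\gamma)$-separated set of size $s_n(\gamma)$, form a loop: a chain from $p$ to $x$, then $x,\dots,f^{n-1}x$, then a chain from $f^nx$ to $p$, both chains of length at most $L$. Some $M\ge s_n(\gamma)/L^2$ of these loops have the same pair of connecting lengths. They have a common length $N\in[n,n+2L]$, and any two are more than $\gamma$ apart at some position. Number them $1,\dots,M$.

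For $a\in\{1,\dots,M\}^\T$, place loop $a_i$ at the times $[iN,(i+1)N)$. The resulting pseudo-orbit is $\gamma/3$-traced by a point $\pi(a)$, which is unique by expansiveness. Uniqueness gives $\pi\circ\sigma=f^N\circ\pi$. It also shows that $\pi$ has closed graph and so is continuous. The separation of the loops makes $\pi$ injective.

Since $X$ is infinite, $s_n(c)\to\infty$. Indeed, any finite set is $(n,c)$-separated for large $n$, after applying a negative power of $f$ if $\T=\Z$. Thus we can achieve $M\ge2$, and $\htop(f)\ge(\log2)/N>0$. Given $\beta$, by (F1) a small $\gamma$ satisfies $s_n(\gamma)\ge L^2e^{\beta(n+2L)}$ for infinitely many $n$. For these $n$ we have $M\ge e^{\beta N}$.
\end{proof}

\subsection{Orbits that follow a minimal set}

\begin{Lem}\label{lem-follow}
Let $\Lambda$ be minimal, $z\in\Lambda$ and $x\in X$. Suppose that for every $\eps>0$ the set $D_\eps=\{n\geq0:d(f^nx,f^nz)\ge\eps\}$ satisfies $B^*(D_\eps)=0$. Then
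\[
\omega_{B_*}(x)=\omega_{B^*}(x)=\Lambda\quad\text{and}\quad M(f,\omega_f(x))=M(f,\Lambda).
\]
Moreover, if $z\in QR(f)$ then $x\in QR(f)$.
\end{Lem}

\begin{proof}
If $p\in\Lambda$, then $N(z,V_\eps(p))$ has bounded gaps. Hence $N(x,V_{2\eps}(p))$, which contains $N(z,V_\eps(p))\setminus D_\eps$, has positive lower Banach density. If $\dist(p,\Lambda)=2\eps>0$, then $N(x,V_\eps(p))\subseteq D_\eps$. With \eqref{eq-chain}, this proves the first assertion and gives $\Lambda\subseteq\omega_f(x)$.

Let $\psi=\dist(\cdot,\Lambda)$. By hypothesis $c_n:=\sup_{t\ge0}\frac1n\sum_{i<n}\psi(f^{t+i}x)\to0$. By continuity $\frac1n\sum_{i<n}\psi\circ f^i\le c_n$ on $\omega_f(x)$. So each $\mu\in M(f,\omega_f(x))$ has $\int\psi\,d\mu=0$, that is, $\mu(\Lambda)=1$.

Finally, by uniform continuity, the Birkhoff averages of a continuous function at $x$ and at $z$ differ by a quantity tending to $0$.
\end{proof}

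\section{Minimal Sets with $k$ Ergodic Measures}\label{sec-min}

A system $(Y,g)$ has a \emph{cyclic factor of order $q$} if there is a continuous $\tau:Y\to\Z/q\Z$ with $\tau\circ g=\tau+1$. It then has one of every order dividing $q$. The following proposition is proved in the appendix.

\begin{mainproposition}\label{prop-symbolic}
Let $k\ge1$ and $m>4k$ be integers, and let $A$ be an alphabet of $km$ letters. There is a minimal subshift $Y\subseteq A^\T$ with exactly $k$ ergodic measures, with a cyclic factor of order $m+k-1$, and with
\[
\htop(\sigma|_Y)\ge\log m-2(k+1).
\]
\end{mainproposition}

Distinct $f^N$-ergodic measures can have the same average under $f$. The cyclic factor rules this out.

\begin{Lem}\label{lem-tower}
Let $\Delta\subseteq X$ be $f^N$-minimal, and suppose that $(\Delta,f^N)$ has a cyclic factor of order $N$. Then $\Delta,f\Delta,\dots,f^{N-1}\Delta$ are pairwise disjoint $f^N$-minimal sets. Their union $\Lambda$ is $f$-minimal, and $\#M_{erg}(f,\Lambda)=\#M_{erg}(f^N,\Delta)$.
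\end{Lem}

\begin{proof}
Each $(f^i\Delta,f^N)$ is a factor of $(\Delta,f^N)$ and hence minimal, so any two of these sets are equal or disjoint. Since $f^N\Delta=\Delta$, the least $r\ge1$ with $f^r\Delta=\Delta$ divides $N$, and disjointness amounts to $r=N$. The function $\tau\circ f^r-\tau$ on $\Delta$ is continuous and $f^N$-invariant, so it is a constant $t$. Iterating $N/r$ times gives
\[
(N/r)\,t\equiv1\pmod N .
\]
As $N/r$ divides $N$, this forces $N/r=1$.

The closure of any $f$-orbit in $\Lambda$ contains $\Delta$ and hence $\Lambda$, so $\Lambda$ is minimal. By disjointness, $\mu\mapsto N\mu|_\Delta$ and $\nu\mapsto\frac1N\sum_{i<N}f^i_*\nu$ are mutually inverse affine maps between $M(f,\Lambda)$ and $M(f^N,\Delta)$. They match the extreme points, which are the ergodic measures.
\end{proof}

\section{Proof of Main Theorems}\label{sec-proof}

\subsection{Proof of Theorem \ref{thm-A}}

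Lemma~\ref{lem-horseshoe} gives $\htop(f)>0$. Fix $k\ge1$ and $0<\alpha<\beta<\htop(f)$. It suffices to show that each of the three sets has entropy greater than $\alpha$.

\medskip\noindent\textbf{Step 1: the construction.}
Take $N,M,\pi$ from Lemma~\ref{lem-horseshoe}. Let $m$ be the largest integer such that $2km\le M$ and $N$ divides $m+k-1$. Then $m\geq e^{\beta N}/(2k)-N$, so by taking $N$ large we ensure
\[
m>4k\quad\text{and}\quad\log m-2(k+1)>\alpha N .
\]
Let $Y\subseteq A^\T$ be given by Proposition~\ref{prop-symbolic}. Keep $2km$ of the $M$ symbols and label them by $A\times\{0,1\}$. Then $\pi$ restricts to an embedding
\[
\pi:A^\T\times\{0,1\}^\T\to X,\qquad\pi(\sigma y,\sigma s)=f^N\pi(y,s).
\]
Let $\zero$ be the zero sequence and $\Delta=\pi(Y\times\{\zero\})$. By Lemma~\ref{lem-tower}, the set $\Lambda=\bigcup_{i<N}f^i\Delta$ is minimal and carries exactly $k$ ergodic measures.

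By (F1), choose an ergodic measure $\nu$ on $Y$ with $h_\nu(\sigma)>\alpha N$. Let $G\subseteq Y$ be any Borel set of $\nu$-generic points with $\nu(G)=1$. For $S\subseteq\Z^+$ with $B^*(S)=0$, let $s\in\{0,1\}^\T$ be its indicator sequence and put
\[
Z_S=\{\pi(y,s):y\in G\}.
\]
The map $\pi(y,s')\mapsto y$, defined on the whole image of $\pi$, is a factor map from $f^N$ to $\sigma$. It sends $Z_S$ onto $G$. So (F2) gives
\begin{equation}\label{eq-entropy}
\htop(f,Z_S)=\frac1N\htop(f^N,Z_S)\ge\frac1N\htop(\sigma,G)\ge\frac{h_\nu(\sigma)}N>\alpha .
\end{equation}

\medskip\noindent\textbf{Step 2: the orbits in $Z_S$.} We claim that
\begin{equation}\label{eq-cases}
Z_S\subseteq
\begin{cases}
C_1\cap\mathbb E_k\cap QR(f)&\text{if $S$ is finite,}\\
C_2\cap\mathbb E_k\cap QR(f)&\text{if $S$ is infinite.}
\end{cases}
\end{equation}
Let $x=\pi(y,s)\in Z_S$ and $z=\pi(y,\zero)\in\Lambda$. For continuous $\varphi$, the Birkhoff sum of $\varphi$ of length $nN$ at $z$ equals the Birkhoff sum of $\sum_{i<N}\varphi(f^i\pi(\cdot,\zero))$ of length $n$ at the generic point $y$. Hence $z\in QR(f)$.

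Given $\eps>0$, uniform continuity of the maps $f^i\circ\pi$, $0\le i<N$, provides $R$ such that for all $n\geq0$
\begin{equation}\label{eq-close}
d(f^{nN+i}x,f^{nN+i}z)<\eps\quad\text{whenever }S\cap[n-R,n+R]=\emptyset .
\end{equation}
Since $B^*(S)=0$, Lemma~\ref{lem-follow} applies. Thus $x\in\mathbb E_k\cap QR(f)$, and all four statistical $\omega$-limit sets of $x$ equal $\Lambda$. It remains to compare $\Lambda$ with $\omega_f(x)$.

If $S$ is finite, \eqref{eq-close} gives $d(f^nx,f^nz)\to0$, so $\omega_f(x)=\Lambda$.

If $S$ is infinite, let $(y',s')$ be a limit point of $(\sigma^ny,\sigma^ns)$ as $n\to\infty$ in $S$. Then $\pi(y',s')\in\omega_f(x)$ and $s'_0=1$. If this point were in $\Lambda$, it would lie in an $f^N$-minimal set, and the symbol $1$ would recur in $s'$ with bounded gaps. Every word of $s'$ occurs in $s$, so this would contradict $B^*(S)=0$. Hence $\Lambda\subsetneq\omega_f(x)$, and \eqref{eq-cases} follows.

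\medskip\noindent\textbf{Step 3: the choice of $S$.}
By (F3), the point $\pi(y,s)$ is $f$-recurrent if and only if $(y,s)$ is recurrent under the shift.
\begin{itemize}
\item For $S=\emptyset$ we have $Z_S\subseteq\Lambda\subseteq Rec(f)$.
\item For $S=\{0\}$ the symbol $1$ occurs in $s$ exactly once, so $Z_S\subseteq NRec(f)$.
\item For $S=\{0,1,4,9,\dots\}$, the set of squares, the word $11$ occurs in $s$ exactly once, so $Z_S\subseteq NRec(f)$.
\end{itemize}
By \eqref{eq-entropy} and \eqref{eq-cases}, these choices prove (II), (I) for $i=1$, and (I) for $i=2$, respectively. \qed

\subsection{Proof of Theorem \ref{thm-B}}

Let $S$ be the set of nonnegative integers whose ternary digits are all $0$ or $1$. Modulo $3^r$ it occupies $2^r$ residues, all in $[0,3^r/2)$, so $B^*(S)=0$. Also, for $n\in S_r:=\{3^ra:a\in S,\ a>0\}$, the sequences $\sigma^ns$ and $s$ agree at all coordinates $i\in\T$ with $|i|<3^r/2$.

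For a cylinder $U\subseteq Y$ and $r\ge1$, let
\[
B=\{y\in U:\sigma^ny\notin U\text{ for all }n\in S_r\}.
\]
The numbers $t_j=3^r+\dots+3^{r+j}$ satisfy $t_j-t_i\in S_r$ for $i<j$. Hence the sets $\sigma^{-t_j}B$ are pairwise disjoint, and $\nu(B)=0$. Choose $G$ in Step 1 to avoid these countably many null sets. Then every $y\in G$ returns to each of its cylinders at a time in each $S_r$, so $(y,s)$ is recurrent. Thus $Z_S\subseteq Rec(f)$, and \eqref{eq-entropy} and \eqref{eq-cases} finish the proof. \qed

\section{Appendix: Proof of Proposition \ref{prop-symbolic}}\label{sec-app}

\subsection{The subshift}

Split $A$ into $k$ \emph{colors} $W_0^1,\dots,W_0^k$ of $m$ letters each. Suppose that each of $W_n^1,\dots,W_n^k$ consists of $m_n$ words of length $\ell_n$. Call all these words \emph{$n$-blocks}, and pick one $u_n^j\in W_n^j$ for each $j$. Define
\[
W_{n+1}^j=\big\{u_n^1\cdots u_n^k\,v_1\cdots v_{m_n-1}:(v_i)\text{ is an ordering of }W_n^j\setminus\{u_n^j\}\big\}.
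\]
So a word of $W_{n+1}^j$ uses every word of $W_n^j$ once, together with $k-1$ fixed extra blocks. With $q_n=m_n+k-1$ we have
\[
m_0=m,\qquad\ell_0=1,\qquad m_{n+1}=(m_n-1)!,\qquad\ell_{n+1}=q_n\ell_n .
\]
As $m\ge5$, it follows that $m_n\ge2^nm$ and $\ell_n\ge2^n$.

Let $Y_n\subseteq A^\T$ consist of all shifts of infinite concatenations of $n$-blocks. These sets are nonempty, compact, invariant and decreasing. Put $Y=\bigcap_nY_n$.

\subsection{Minimality, the cyclic factor and entropy}

Each $(n+2)$-block contains $u_{n+1}^1,\dots,u_{n+1}^k$, and hence has every $n$-block among its constituents. So each $y\in Y$ splits into $n$-blocks in such a way that every $n$-block is used at arbitrarily large positions.

Let $b$ be a word occurring in $Y$, and take $n$ with $\ell_n\ge|b|$. All $(n+1)$-blocks begin with $u_n^1$, so $b$ occurs in $wu_n^1$ for some $(n+1)$-block $w$. By the previous paragraph, applied at level $n+1$, the word $wu_n^1$ occurs at a positive position of every $y\in Y$. Thus $Y$ is minimal.

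The letter $u_0^1$ occurs in each $1$-block exactly once, at the start. Its positions in $y\in Y$ therefore form one residue class modulo $\ell_1=m+k-1$. The negative of this class is the required cyclic factor $\tau(y)$.

From $m_n!\ge(m_n/e)^{m_n}$ and $\log m_n\le m_n\le q_n$ we get
\[
\log m_{n+1}\ge(q_n-k)\log m_n-m_n\ge q_n(\log m_n-k-1).
\]
Dividing by $\ell_{n+1}$ gives
\[
\frac{\log m_{n+1}}{\ell_{n+1}}\ge\frac{\log m_n}{\ell_n}-\frac{k+1}{2^n}.
\]
At least $m_n$ words of length $\ell_n$ occur in $Y$. Summing over $n$, we obtain $\htop(\sigma|_Y)\ge\log m-2(k+1)$.

\subsection{The ergodic measures}

For words $b,w$, let $F(b,w)$ be the number of occurrences of $b$ in $w$ divided by $|w|$. Let $[b]$ be the cylinder of $b$ at position $0$. Choose $y_n^j\in Y\cap[u_n^j]$. Along a subsequence of $n$ common to all $j$, the measures $\ell_n^{-1}\sum_{i<\ell_n}\delta_{\sigma^iy_n^j}$ converge to some $\nu_j\in M(\sigma,Y)$. Along this subsequence, $F(b,u_n^j)\to\nu_j[b]$ for all $b$.

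\medskip\noindent\emph{There are at least $k$ ergodic measures.}
Let $e_n$ be the largest proportion of letters not of color $j$ in a word of $W_n^j$. Then $e_0=0$ and $e_{n+1}\le e_n+k/m_n$, so $e_n\le2k/m<1/2$. Hence $\nu_j$ gives mass greater than $1/2$ to $\{y:y_0\in W_0^j\}$, and so does one of its ergodic components. These $k$ sets are disjoint, so the $k$ components are distinct.

\medskip\noindent\emph{There are at most $k$.}
For $n\geq1$, two words of $W_n^j$ consist of the same $(n-1)$-blocks in different orders. Their counts of $b$ differ only through occurrences that cross a junction. Therefore
\[
|F(b,w)-F(b,u_n^j)|\le|b|/\ell_{n-1}\qquad\text{for all }w\in W_n^j .
\]
Let $\mu$ be an ergodic measure on $Y$, and split a $\mu$-generic point of $Y$ into $n$-blocks. Consider the proportions of blocks from $W_n^1,\dots,W_n^k$ among the first $r$ complete blocks to the right of the origin. Let $(p_n^1,\dots,p_n^k)$ be a limit point of these probability vectors as $r\to\infty$. Occurrences of $b$ crossing a junction of $n$-blocks have frequency at most $|b|/\ell_n$, so
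\[
\Big|\mu[b]-\sum_{j=1}^kp_n^jF(b,u_n^j)\Big|\le\frac{2|b|}{\ell_{n-1}}\qquad\text{for every word }b .
\]
Refine the subsequence so that $p_n^j\to p^j$ for each $j$. In the limit, $\mu=\sum_jp^j\nu_j$. Since $\mu$ is an extreme point of $M(\sigma,Y)$, it is one of $\nu_1,\dots,\nu_k$. This proves Proposition~\ref{prop-symbolic}. \qed

\end{document}
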